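\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newcommand{\dd}{\partial}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rc}{\check{\mathbb{R}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\title{\bf Factorization of the R-matrix: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Derkachov showed that the rational R-matrix on two lowest weight modules of
$s\ell(2)$ or $s\ell(3)$ is a product of explicit operators $\RR_k$, each
exchanging one pair of parameters $u_k,v_k$ of two Lax operators. We give a
short proof of this theorem, including the explicit formulae and uniqueness.
When $u_k-v_k$ is a non-negative integer, $\RR_k$ is a power of one
differential operator, the scalar product of eigenvectors of the two Lax
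operators. The exchange relation for this power follows from a single
commutator, and the general case follows by rational interpolation.

{\small\tableofcontents}

\section{Introduction}

Solutions of the Yang--Baxter equation with symmetry $s\ell(N)$ are usually
obtained from a linear equation involving two Lax operators~\cite{KRS}. On a
lowest weight module the Lax operator $L(u)$ depends on $N$ numbers
$u=(u_1,\dots,u_N)$. Their differences fix the weight, and a change of the
spectral parameter adds the same number $\lambda$ to all of them. Once the
permutation of the two spaces is removed from the R-matrix, the remaining
operator $\Rc$ is defined by the equation
\begin{equation}\label{RLL}
R\,L_1(u+\lambda)L_2(v+\lambda)=L_1(u'+\lambda)L_2(v'+\lambda)\,R
\qquad\text{for all }\lambda\in\C,
\end{equation}
with $u'=v$ and $v'=u$. For $s\ell(2)$ it can be solved by decomposing the
tensor product. For $s\ell(3)$ the multiplicities in that decomposition make
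this hard.

Derkachov~\cite{D} considered the same equation with $u',v'$ obtained from
$u,v$ by the single exchange $u_k\leftrightarrow v_k$. His theorem says that
for $N=2,3$ this equation has a solution $\RR_k$, unique up to a factor and
given by explicit ratios of gamma functions, and that
$\Rc=\RR_1\cdots\RR_N$. He replaces each matrix equation by a system of
first-order relations and solves the system by an ansatz. For $s\ell(3)$ the
return from the system to the matrix equation is left to direct calculation.

Derkachov and Manashov~\cite{DM1} found a conceptual construction for the
principal series of $SL(N,\C)$. There $\RR_k$ is a product of complex powers
of vector fields and of one function; see also~\cite{DKK,DM3}. These factors
do not act on polynomials, and the passage to polynomial modules
in~\cite{DM2} requires a calculation of integral operators on coherent states.
More recently, Kirschner~\cite{Ki} obtained parameter permutations from
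contour integrals with constraints, and the method of~\cite{D} was applied to
symmetric representations in~\cite{CFG}.

The idea of the present proof can be seen for $s\ell(2)$. There $\RR_k$ is
proportional to $\Gamma(\theta+p+\gamma)/\Gamma(\theta+p)$, where $\theta$ is
an Euler operator and $\gamma=u_k-v_k$. For $\gamma=n=0,1,2,\dots$ this is a
product of $n$ first-order operators. It turns out that each of them is the
scalar product
\[
K=\sum_c\xi_c\,\eta_c
\]
of the $k$-th right eigenvector $\xi$ of $L_1$ and the $k$-th left eigenvector
$\eta$ of $L_2$. The eigenvalue equations show at once that $K^n$
solves~\eqref{RLL}, whatever the size of the matrices. The normalized operator
$\RR_k$ is rational in $\gamma$, so integer values of $\gamma$ suffice. The
only calculation left is to compare $K$ with the formula for $\RR_k$ at
$\gamma=1$. We need no first-order systems, complex powers or integrals, and
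every operator acts on polynomials.

Several ingredients are known. The commutator in Lemma~\ref{power} is modelled
on~\cite[Section 3.2]{DM1}, where the first right eigenvector is paired with
the last left one; these two are ordinary functions. Lemma~\ref{eigen} is a
coordinate form of the classical splitting of $\C^N\otimes V$ into shifted
modules~\cite{G,Ko}. Intertwining vectors are used to build R-operators of rank
one in~\cite{Za}. Uniqueness is proved by the usual singular vector argument
for Yangians~\cite{M}. What appears to be new is the identification of $\RR_k$
with $K^n$, and the proof based on it.

Section 2 treats $s\ell(2)$ and contains three lemmas whose proofs apply to
both algebras. Section 3 uses them for $s\ell(3)$, and Section 4 contains
closing remarks. No result of the papers above is assumed, apart from the
standard form of the Lax operator.

\section{The $s\ell(2)$-invariant R-matrix}

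\subsection{Lowest weight modules and the Lax operator}

Let $U=\mathrm{diag}(u_1,u_2)$ and
\[
Z=\begin{pmatrix}1&0\\-x&1\end{pmatrix},\qquad
D=\begin{pmatrix}0&\dd_x\\0&0\end{pmatrix}.
\]
The Lax operator is
\begin{equation}\label{L}
L(u)=Z\,(U+D)\,Z^{-1},
\end{equation}
or explicitly
\[
L(u)=\begin{pmatrix}u_1+1+x\dd_x&\dd_x\\
-x^2\dd_x+(u_2-u_1-1)x&u_2-x\dd_x\end{pmatrix}.
\]
Its entries act on polynomials and define the lowest weight module $V_u$. The
variable of~\cite{D} is $-x$, and the first parameter there is our $u_1+1$.

We keep the letter $N$ for the size of the matrices, since the following
properties hold for $N=3$ as well. Let $e_{ij}$ be the matrix units. The
commutator of an operator with a matrix is taken entry by entry. Then
\begin{equation}\label{comm}
[L_{ab},L_{cd}]=\delta_{ad}L_{cb}-\delta_{bc}L_{ad},\qquad
[D_{ij},Z]=-Z\,e_{ji}\quad(i<j).
\end{equation}
Give the entry $Z_{ij}$ the degree $i-j$. One reads from the explicit matrix
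that
\begin{itemize}
\item[(a)] $L_{ab}$ changes the degree by $a-b$, and $L_{aa}\cdot1=u_a+N-a$;
\item[(b)] $\sum_a aL_{aa}$ acts on polynomials of degree $d$ as
$\sum_a a(u_a+N-a)-d$;
\item[(c)] for $a<b$, the operator $L_{ab}$ generates the left shift
$Z\mapsto(1-\tau e_{ba})Z$.
\end{itemize}
The operators $L_1$ and $L_2$ act on two sets of variables, $Z_1$ and $Z_2$.
We write $x_{12}=x_1-x_2$, and similarly for other differences.

\subsection{Eigenvectors of the Lax operator}

Call $u$ \emph{generic} if $u_i-u_j\notin\mathbb{Z}$ for $i\ne j$. For such $u$
the triangular matrix $U+D$ can be diagonalized. Indeed, $(U+D)W=WU$ for the
upper unitriangular matrix $W$ of differential operators determined by
\[
(u_j-u_i)W_{ij}=\sum_{i<l\le j}D_{il}W_{lj}\qquad(i<j).
\]
Thus $L=XUX^{-1}$ with $X=ZW$. Fix $k$, and let $\eps_k$ be the $k$-th unit
vector in the space of parameters. Let $\xi$ be the $k$-th column of $X$ and
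$\eta$ the $k$-th row of $X^{-1}$. We regard their components as maps
\[
\xi_c:V_{u+\eps_k}\to V_u,\qquad \eta_c:V_u\to V_{u+\eps_k}.
\]
Doing this for all the parameters $u+n\eps_k$, we obtain operators $L_{ab}$,
$\xi_c$, $\eta_c$ on the direct sum $\bigoplus_{n\in\mathbb{Z}}V_{u+n\eps_k}$.
Let $\hat u$ act on the $n$-th summand as the number $u_k+n$, so that
$\xi_c\hat u=(\hat u+1)\xi_c$ and $\hat u\eta_c=\eta_c(\hat u+1)$.

\begin{lem}\label{eigen}
For generic $u$,
\begin{align}
L\xi&=\hat u\,\xi, & \eta L&=\eta\,\hat u,\label{e1}\\
[L_{ab},\xi_c]&=-\delta_{bc}\,\xi_a, & [L_{ab},\eta_c]&=\delta_{ac}\,\eta_b,
\label{e2}\\
[\xi_a,\xi_c]&=0, & [\eta_a,\eta_c]&=0.\label{e3}
\end{align}
\end{lem}

\begin{proof}
Equations~\eqref{e1} follow from $L=XUX^{-1}$. For~\eqref{e2}, work on one
summand $V_u$ and consider the matrix $G=L_{ab}\cdot\mathbf{1}+e_{ba}$. The
first relation in~\eqref{comm} says that $G$ commutes with $L$. Hence
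$X^{-1}GX$ commutes with $U$ and is diagonal. By~\eqref{L} and the second
relation in~\eqref{comm},
\[
Z^{-1}GZ=L_{ab}\cdot\mathbf{1}
-\sum_{i<j}Z_{ai}(Z^{-1})_{jb}\,e_{ji}
+\sum_{i,j}Z_{ai}(Z^{-1})_{jb}\,e_{ji}.
\]
This matrix is upper triangular, with diagonal entries
$L_{ab}+Z_{aj}(Z^{-1})_{jb}=L_{ab}(u+\eps_j)$. Conjugation by $W$ does not
change them. Therefore $G\xi=\xi L_{ab}(u+\eps_k)$ and
$\eta G=L_{ab}(u+\eps_k)\eta$, which is~\eqref{e2}.

Now \eqref{e1} and \eqref{e2} give
\begin{align*}
\sum_bL_{ab}[\xi_c,\xi_b]
&=\xi_c\hat u\xi_a-\xi_a\xi_c-\hat u\xi_a\xi_c=(\hat u+1)[\xi_c,\xi_a],\\
\sum_a[\eta_a,\eta_c]L_{ab}
&=\eta_b\hat u\eta_c-\eta_c\eta_b-\eta_c\eta_b\hat u=[\eta_b,\eta_c](\hat u+1).
\end{align*}
On each summand the matrix $L-\hat u-1=X(U-\hat u-1)X^{-1}$ is invertible,
because the parameters are generic. This proves~\eqref{e3}.
\end{proof}

For generic $u$ and $v$, let $\xi$ act on the first space and $\eta$ on the
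second, and put
\begin{equation}\label{K}
K=\sum_c\xi_c\eta_c=\bigl(W_2^{-1}Z_2^{-1}Z_1W_1\bigr)_{kk}:\
V_u\otimes V_v\to V_{u-\eps_k}\otimes V_{v+\eps_k}.
\end{equation}
Here $W_1$ has the parameters $u-\eps_k$ and $W_2$ has the parameters $v$.
Powers of $K$ are taken on the tensor product of the two direct sums, so the
parameters move at each step.

\subsection{The general R-matrix}

Write $(p)_m=p(p+1)\cdots(p+m-1)=\Gamma(p+m)/\Gamma(p)$. Put
$\gamma=u_k-v_k$ and
\[
\theta=x_{21}\dd_{x_2},\quad p=v_1-v_2+1\quad(k=1);\qquad
\theta=x_{12}\dd_{x_1},\quad p=u_1-u_2+1\quad(k=2).
\]
On polynomials, $\theta$ is diagonalizable with eigenvalues $0,1,2,\dots$

\begin{prop}\label{P1}
Let $p\notin\{0,-1,-2,\dots\}$. The solutions of~\eqref{RLL} for the exchange
$u_k\leftrightarrow v_k$ are exactly the multiples of
\[
\RR_k=\frac{(p+\gamma)_\theta}{(p)_\theta}.
\]
\end{prop}

Displaying the parameters on which they depend, we denote these operators by
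$\RR_1(u_1|v_1,v_2)$ and $\RR_2(u_1,u_2|v_2)$.

\begin{prop}\label{P2}
Whenever the factors are defined, the solutions of~\eqref{RLL} with $u'=v$,
$v'=u$ are exactly the multiples of
\[
\Rc=\RR_1(u_1|v_1,u_2)\,\RR_2(u_1,u_2|v_2)
=\RR_2(v_1,u_2|v_2)\,\RR_1(u_1|v_1,v_2).
\]
\end{prop}

The next two lemmas give existence and uniqueness for both $N=2$ and $N=3$.

\begin{lem}\label{power}
Consider \eqref{RLL} for the exchange $u_k\leftrightarrow v_k$.
\begin{itemize}
\item[\rm(i)] If $u,v$ are generic and $u_k-v_k=n$ is a non-negative integer,
then $K^n$ is a solution.
\item[\rm(ii)] Let $R(u,v)$ preserve the degree and have matrix elements
rational in $u,v$. If it is a multiple of $K^n$ at all the points in {\rm(i)},
then it is a solution wherever it is defined.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $P$ be the matrix with entries $\xi_a\eta_b$, and let $\hat v$ be the
analogue of $\hat u$ in the second space. By Lemma~\ref{eigen},
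\[
[L_1,K]=-P,\quad[L_2,K]=P,\quad[P,K]=0,\quad L_1P=\hat uP,\quad PL_2=P\hat v.
\]
Hence $[L_1+L_2,K^n]=0$ and
\[
[L_1L_2,K^n]=nL_1PK^{n-1}-nK^{n-1}PL_2
=n\bigl(\hat u\,PK^{n-1}-PK^{n-1}\hat v\bigr).
\]
On $V_u\otimes V_v$ the last expression is $n(u_k-n-v_k)PK^{n-1}=0$. The image
of $K^n$ lies in the summand with parameters $u-n\eps_k=u'$ and
$v+n\eps_k=v'$. So the two commutators give the coefficients of $\lambda$ and
$1$ in~\eqref{RLL}.

(ii) Each matrix element of the difference of the two sides of~\eqref{RLL} is
rational in $u,v$. Fix $u$ and all $v_j$ with $j\neq k$ so that $u,v$ are
generic at $v_k=u_k$. The resulting rational function of $v_k$ vanishes at
$u_k,u_k-1,u_k-2,\dots$, and is therefore zero. The values we fixed range over
a dense set, so the matrix element vanishes identically.
\end{proof}

\begin{lem}\label{sing}
Let $R$ solve~\eqref{RLL} for the exchange of any set of pairs $u_k,v_k$. Then
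$R\cdot1$ is a constant. If $R\cdot 1=0$ and $R\ne0$, there is a non-constant
polynomial $h(Z)$ such that, with $A=L(u')$,
\begin{equation}\label{h}
\sum_{c<b}A_{ac}A_{cb}\,h=(v'_b+N-b)\,A_{ab}\,h\qquad\text{for all }a<b.
\end{equation}
\end{lem}

\begin{proof}
Put $A=L_1(u')$ and $B=L_2(v')$. By~\eqref{RLL}, $R$ intertwines $L_1+L_2$ with
$A+B$, and $L_1L_2$ with $AB$. Since $u+v=u'+v'$, property (b) shows that $R$
preserves the degree. In particular $R\cdot1$ is a constant.

Suppose $R\cdot1=0$ and $R\neq0$, and choose a homogeneous $f$ of least degree
with $g=Rf\ne0$. This degree is positive. Entries above the diagonal lower the
degree, so
\[
(A+B)_{ab}\,g=0,\qquad (AB)_{ab}\,g=0\qquad(a<b).
\]
By (c), the first equations say that $g=h(Z_2^{-1}Z_1)$, where
$h(Z)=g(Z,\mathbf 1)$. Thus $h$ is not constant. Now set $Z_2=\mathbf 1$ in the
second equations. By (a), $B_{cb}\,g$ becomes $0$ for $c>b$ and $(v'_b+N-b)h$
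for $c=b$. For $c<b$ it becomes $-A_{cb}h$, by the first equations. This
gives~\eqref{h}.
\end{proof}

\begin{proof}[Proof of Propositions \ref{P1} and \ref{P2}]
For $N=2$ we have $W_{12}=\dd_x/(u_2-u_1)$ and $(Z_2^{-1}Z_1)_{21}=x_{21}$.
So~\eqref{K} reads
\[
K=1+\frac{\dd_{x_2}\,x_{21}}{p-1}=\frac{\theta+p}{p-1}\quad(k=1),\qquad
K=1+\frac{x_{12}\dd_{x_1}}{p}=\frac{\theta+p}{p}\quad(k=2).
\]
Each step raises $p$ by one. Hence $K^n$ is a nonzero multiple of
$(\theta+p)_n=(p)_n\,(p+n)_\theta/(p)_\theta$. By Lemma~\ref{power}, $\RR_k$
solves its equation. Each product in Proposition~\ref{P2} performs the two
exchanges in turn, so it solves the equation for $\Rc$.

All these solutions fix $1$. If $R$ is another solution of the same equation,
subtract a multiple of ours to obtain $R\cdot1=0$. Equation~\eqref{h} is
\[
(x\dd_x+u'_1-v'_2+1)\,\dd_xh=0 .
\]
The number $u_1'-v_2'+1$ is the parameter $p$ of $\RR_k$, or of the left factor
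of $\Rc$. It is not in $\{0,-1,\dots\}$, so $h$ must be constant. By
Lemma~\ref{sing}, $R=0$.
\end{proof}

\section{The $s\ell(3)$-invariant R-matrix}

\subsection{Lowest weight modules and the Lax operator}

Now $V_u=\C[x,y,z]$, and $L(u)$ is given by~\eqref{L} with
$U=\mathrm{diag}(u_1,u_2,u_3)$ and
\[
Z=\begin{pmatrix}1&0&0\\-x&1&0\\-y&-z&1\end{pmatrix},\qquad
D=\begin{pmatrix}0&\dd_x-z\dd_y&\dd_y\\0&0&\dd_z\\0&0&0\end{pmatrix}.
\]
These are the conventions of~\cite{D}. With $\theta_x=x\dd_x$, and similarly
for the other variables,
\[
L(u)=\begin{pmatrix}
u_1+2+\theta_x+\theta_y&\dd_x&\dd_y\\
L_{21}&u_2+1-\theta_x+\theta_z&\dd_z-x\dd_y\\
L_{31}&L_{32}&u_3-\theta_y-\theta_z
\end{pmatrix}.
\]
We shall not need the entries below the diagonal. The first relation
in~\eqref{comm} is the standard fact that the entries of $L$ represent
$g\ell(3)$. The second relation and properties (a)--(c) are read from the
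matrices above. Hence Lemmas~\ref{eigen}--\ref{sing} apply.

\subsection{The general R-matrix}

For each $k$ we change coordinates on $V_u\otimes V_v$. Three of the six
variables are kept, and the other three are replaced by combinations which we
call $x,y,z$. The table gives these coordinates, together with two numbers
$p,q$, two of the new variables $s,t$, and an operator $E$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|c}
&k=1&k=2&k=3\\\hline
\text{kept}&x_1,\ y_1,\ z_1&x_2,\ y_2,\ z_1&x_2,\ y_2,\ z_2\\
x&x_{21}&x_{12}&x_{12}\\
y&y_{21}+z_2x_{21}&y_{12}+z_1x_{12}&y_{12}+z_2x_{12}\\
z&z_{21}&z_{21}&z_{12}\\\hline
p&v_1-v_3+1&u_1-u_2+1&u_1-u_3+1\\
q&v_1-v_2+1&v_2-v_3+1&u_2-u_3+1\\
s,\ t&y,\ x&x,\ z&y,\ z\\
E&-yx^{-1}\dd_z&yz^{-1}\dd_x&yz^{-1}\dd_x
\end{array}
\]
In $E$, the symbol $t^{-1}$ means the operator $t^m\mapsto t^{m-1}$ for $m\ge1$
and $1\mapsto0$. So $E$ is locally nilpotent on polynomials and preserves the
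degree.

\begin{prop}\label{P3}
Let $p,q\notin\{0,-1,-2,\dots\}$ and $\gamma=u_k-v_k$. The operator
\begin{equation}\label{Rk}
\RR_k=\frac{(q+\gamma)_{\theta_t}}{\theta_t!}\;e^{E}\;
\frac{(p+\gamma)_{\theta_s}}{(p)_{\theta_s}}\;e^{-E}\;
\frac{\theta_t!}{(q)_{\theta_t}}
\end{equation}
solves~\eqref{RLL} for the exchange $u_k\leftrightarrow v_k$. If no difference
$u'_a-v'_b$ with $a<b$ is a negative integer, every solution is a multiple of
$\RR_k$.
\end{prop}

Up to normalization, these are the three operators
of~\cite[Propositions 4--6]{D}. The conjugation by $\mathbb{S}_k$ there is our
change of coordinates. Reading $t^{-1}$ as ordinary division gives the same
operator: the three middle factors never raise the power of $t$, and the
factor $1/\theta_t!=1/\Gamma(\theta_t+1)$ on the left removes all negative
powers. As required in~\cite{D}, $\RR_k$ depends only on differences of
$u_1,\dots,u_k,v_k,\dots,v_3$, and we display these as its arguments.

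\begin{prop}\label{P4}
Whenever the factors are defined, the solutions of~\eqref{RLL} with $u'=v$,
$v'=u$ are exactly the multiples of
\[
\Rc=\RR_1(u_1|v_1,u_2,u_3)\,\RR_2(u_1,u_2|v_2,u_3)\,\RR_3(u_1,u_2,u_3|v_3).
\]
Performing the three exchanges in any other order gives the same operator.
\end{prop}

Formula~\eqref{Rk} can be written as
\[
\RR_k=\Lambda(p+\gamma,q+\gamma)\,\Lambda(p,q)^{-1},\qquad
\Lambda(p,q)=\frac{(q)_{\theta_t}}{\theta_t!}\;e^E\,(p)_{\theta_s}.
\]
It is therefore enough to examine one step.

\begin{lem}\label{step}
For generic $u,v$, the operators $K$ and $\Lambda(p+1,q+1)\Lambda(p,q)^{-1}$
are both nonzero multiples of
\begin{equation}\label{one}
(\theta_s+p)(\theta_t+q)+\sigma\,y\,\dd_x\dd_z,
\end{equation}
where $\sigma=1$ for $k=1,2$ and $\sigma=-1$ for $k=3$.
\end{lem}

\begin{proof}
Let $\bar t$ be the one of $x,z$ that differs from $t$. In each case
$[E,\theta_s]=\sigma yt^{-1}\dd_{\bar t}=\pm E$. Hence
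\[
e^E\,\frac{(p+1)_{\theta_s}}{(p)_{\theta_s}}\,e^{-E}
=\frac{\theta_s+p+\sigma yt^{-1}\dd_{\bar t}}{p}.
\]
Acting on $t^m$, one finds
\[
\frac{(q+1)_{\theta_t}}{(q)_{\theta_t}}=\frac{\theta_t+q}{q},\qquad
\frac{(q+1)_{\theta_t}}{\theta_t!}\;t^{-1}\,\frac{\theta_t!}{(q)_{\theta_t}}
=\frac{\dd_t}{q}.
\]
So $\Lambda(p+1,q+1)\Lambda(p,q)^{-1}$ is \eqref{one} divided by $pq$.

By~\eqref{K}, $K$ is a nonzero multiple of $\mathbf{r}M\mathbf{c}$. Here
$M=Z_2^{-1}Z_1$ is lower unitriangular, with
\[
M_{21}=x_{21},\qquad M_{31}=y_{21}+z_2x_{21},\qquad M_{32}=z_{21}.
\]
The row $\mathbf{r}$ is the $k$-th left eigenvector of $U+D$ in the second
space, with parameters $v$. The column $\mathbf{c}$ is the $k$-th right
eigenvector in the first space, with parameters $u-\eps_k$. We clear their
denominators and use the coordinates of the table.

\smallskip\noindent
\emph{Case $k=1$.} In the second space $D_{12}=\dd_x$, $D_{13}=\dd_y$ and
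$D_{23}=\dd_z+x\dd_y$. Also $M_{21}=x$ and $M_{31}=y$. Then
\begin{gather*}
\mathbf{r}=\bigl((p-1)(q-1),\ (p-1)D_{12},\ (q-1)D_{13}+D_{12}D_{23}\bigr),
\qquad\mathbf{c}=(1,0,0)^{\mathsf T},\\
\mathbf{r}M\mathbf{c}=(\dd_yy+p-1)(\dd_xx+q-1)+y\dd_x\dd_z .
\end{gather*}
\emph{Case $k=2$.} We have $D_{12}=\dd_x$ in the first space and $D_{23}=\dd_z$
in the second. Also $M_{21}=-x$, $M_{31}=-y-xz$ and $M_{32}=z$. Then
\begin{gather*}
\mathbf{r}=(0,\ q-1,\ \dd_z),\qquad\mathbf{c}=(-\dd_x,\ p,\ 0)^{\mathsf T},\\
\mathbf{r}M\mathbf{c}=(\dd_zz+q-1)(x\dd_x+p)+y\dd_x\dd_z .
\end{gather*}
\emph{Case $k=3$.} In the first space $D_{12}=\dd_x-z\dd_y$, $D_{13}=\dd_y$ and
$D_{23}=\dd_z$. Also $M_{31}=-y$ and $M_{32}=-z$. Then
\begin{gather*}
\mathbf{r}=(0,0,1),\qquad
\mathbf{c}=\bigl(D_{12}D_{23}-qD_{13},\ -pD_{23},\ pq\bigr)^{\mathsf T},\\
\mathbf{r}M\mathbf{c}=(y\dd_y+p)(z\dd_z+q)-y\dd_x\dd_z .
\end{gather*}
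In each case the result is~\eqref{one}.
\end{proof}

\begin{proof}[Proof of Propositions \ref{P3} and \ref{P4}]
The shift $(u,v)\to(u-\eps_k,v+\eps_k)$ raises both $p$ and $q$ by one. By
Lemma~\ref{step} the product $K^n$ telescopes to a nonzero multiple of
$\Lambda(p+n,q+n)\Lambda(p,q)^{-1}$, which is $\RR_k$ at $\gamma=n$. The
operator~\eqref{Rk} preserves the degree and has rational matrix elements. By
Lemma~\ref{power} it solves its equation. The product of the three exchanges,
in any order, therefore solves the equation for $\Rc$. All these solutions
fix~$1$.

For uniqueness, suppose that no $u'_a-v'_b$ with $a<b$ is a negative integer.
As before, it suffices to show that~\eqref{h} forces $h(x,y,z)$ to be constant.
For $(a,b)=(1,2)$ and $(1,3)$ the equations are
\[
(\theta_x+\theta_y+u'_1-v'_2+1)\,\dd_xh=0,\qquad
(\theta_y+u'_1-v'_3+1)\,\dd_yh+\dd_z\dd_xh=0 .
\]
They give $\dd_xh=0$ and then $\dd_yh=0$. The equation for $(2,3)$ now reduces
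to
\[
(\theta_z+u'_2-v'_3+1)\,\dd_zh=0,
\]
so $h$ is constant. This proves Proposition~\ref{P3}.

In Proposition~\ref{P4} we have $u'_a-v'_b+1=v_a-u_b+1$. For $a<b$ this number
is the parameter $p$ or $q$ of whichever of $\RR_a,\RR_b$ acts later. So the
condition for uniqueness holds as soon as the factors are defined. The products
in different orders are then proportional, and they are equal because each
fixes $1$.
\end{proof}

\section{Conclusions}

We have proved the existence, the explicit form and the uniqueness of the
operators $\RR_k$ for $s\ell(2)$ and $s\ell(3)$, together with the
factorization of $\Rc$. All five exchange relations come from one commutator,
that of $L_1L_2$ with $K^n$.

The uniqueness statements of~\cite{D} have to be understood for parameters in
general position, and Propositions~\ref{P1}--\ref{P4} give explicit conditions.
Some condition is necessary: for $N=2$, $u=v$ and $u_2=u_1+1$, both the
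identity and the map $f(x_1,x_2)\mapsto f(x_2,x_2)$ solve~\eqref{RLL}. The
conditions hold on a dense set. Hence a solution that depends continuously on
the parameters is a multiple of ours wherever ours is defined.

Lemmas~\ref{eigen} and~\ref{power} use only \eqref{L} and \eqref{comm}, which
hold for every $N$~\cite{DM1}. Thus $K^n$ also solves the exchange relation for
$s\ell(N)$ when $u,v$ are generic and $u_k-v_k=n$. We have not sought a closed
interpolating formula for $N>3$.

\end{document}
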